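\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\leads}{\rightsquigarrow}

\begin{document}

\title{\bf On the energy equality for the 3D Navier--Stokes equations: one directional derivative, very-weak solutions, and optimal exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen in two directions the criterion of Berselli and Chiodaroli for the energy equality. First, in the whole space we show that a single directional derivative is enough: it suffices that $\partial_3u\in L^p(0,T;L^q)$ with $q<\infty$, $\frac1p+\frac4{3q}\le1$, and $\frac1p+\frac3q\le2$. Next, in a bounded domain we extend the criterion on the full gradient to very-weak solutions, with no loss in the exponents and no assumption on the energy or the dissipation. Finally, we prove that the two results are optimal, for $q\ge5/3$ and $q\ge9/5$ respectively, when an arbitrarily small force in $L^1(0,T;L^2)$ is allowed.
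\end{abstract}

\section{Introduction}
Let $\Omega$ be either $\R^3$ or a smooth bounded domain of $\R^3$. We are concerned with the system
\begin{equation}\label{NS}
\left\{\begin{aligned}
\partial_tu-\Delta u+(u\cdot\nabla)\,u+\nabla P&=f&&\text{in }(0,T)\times\Omega,\\
\nabla\cdot u&=0&&\text{in }(0,T)\times\Omega,\\
u&=0&&\text{on }(0,T)\times\partial\Omega,\\
u(0,\cdot)&=u_0&&\text{in }\Omega,
\end{aligned}\right.
\end{equation}
where, throughout the paper, $u_0\in L^2(\Omega)$ is solenoidal and $f\in L^1(0,T;L^2(\Omega))$. The question is which solutions satisfy the energy equality
\begin{equation}\label{EE}
\frac12\|u(t)\|_2^2+\int_0^t\|\nabla u\|_2^2\dd s=\frac12\|u_0\|_2^2+\int_0^t(f,u)\dd s\qquad\forall\,t\in[0,T].
\end{equation}
The construction of Leray and Hopf gives only an inequality. Equality holds if $u\in L^4(0,T;L^4)$, by Lions and Prodi~\cite{Lio,Pro}, and if $u\in L^r(0,T;L^s)$ with $\frac2r+\frac2s=1$ and $s\ge4$, by Shinbrot~\cite{Shi}. In $\R^3$ it also holds in the Onsager class $L^3(0,T;B^{1/3}_{3,\infty})$, see~\cite{CCFS}.

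Berselli and Chiodaroli~\cite[Theorem~1]{BC} obtained criteria in terms of the gradient. They proved~\eqref{EE} for Leray--Hopf solutions with $\nabla u\in L^p(0,T;L^q)$, where
\begin{equation}\label{range}
p=\frac q{2q-3}\quad\text{for }\ \frac32<q<\frac95,\qquad\qquad p=\frac{5q}{5q-6}\quad\text{for }\ \frac95\le q<\infty,
\end{equation}
except that for $q>3$ they needed the larger exponent $p=1+\frac2q$. The range~\eqref{range} was completed by Beir\~ao da Veiga and Yang~\cite{BY}, and it is the best available one, see~\cite{BYs,WWY2}. These results use all nine entries of $\nabla u$, and they assume that the energy and the dissipation are finite. We remove each of the two requirements in turn, and then we ask whether the exponents can be lowered.

Our first result involves the derivative in one fixed direction only. We write $q'=q/(q-1)$.

\begin{theorem}\label{thm:one}
Let $\Omega=\R^3$ and let $u$ be a weak solution of~\eqref{NS}, for instance a Leray--Hopf solution. Then~\eqref{EE} holds under any one of the following conditions:
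\begin{itemize}
\item[(i)] $\partial_3u\in L^{\frac q{2q-3}}(0,T;L^q(\R^3))$,\quad for some $\frac32\le q<\frac53$;
\item[(ii)] $\partial_3u\in L^{\frac{3q}{3q-4}}(0,T;L^q(\R^3))$,\quad for some $\frac53\le q<\infty$;
\item[(iii)] $\int_0^T\|u\|_{2q'}^2\|\partial_3u\|_q\dd t<\infty$,\quad for some $1<q<\infty$.
\end{itemize}
\end{theorem}

The proof does not try to show that the convective term is integrable against $u$. We derive instead a one-dimensional heat equation for the energy contained in the plane $\{x_3=z\}$, and we renormalize it. Where this planar energy is bounded, the horizontal part of the nonlinearity is controlled by the dissipation, as in two dimensions.

\medskip
We turn to very-weak solutions, which are merely square integrable in space-time. Galdi~\cite{Gal} proved~\eqref{EE} for those in $L^4(0,T;L^4)$, and~\cite[Theorem~2]{BC} covers the Shinbrot class. Both proofs use duality, and it is observed in~\cite[Section~4]{BC} that this method does not reach the conditions on the gradient. Our second result shows that those conditions are nevertheless sufficient.

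\begin{theorem}\label{thm:vw}
Let $\Omega$ be bounded and let $u$ be a very-weak solution of~\eqref{NS}. If $\nabla u\in L^p(0,T;L^q(\Omega))$ with $p,q$ as in~\eqref{range}, then $u$ is a Leray--Hopf solution and~\eqref{EE} holds.
\end{theorem}

The last result shows that the constants $4/3$ and $6/5$ behind these two theorems are the correct ones.

\begin{theorem}\label{thm:sharp}
Let $\Omega$ be $\R^3$ or a smooth bounded domain, let $T,\delta>0$, and let $1\le p,q\le\infty$. Assume that
\[
\text{\rm(a)}\quad\frac1p+\frac4{3q}>1,\qquad\text{or that}\qquad\text{\rm(b)}\quad\frac1p+\frac6{5q}>1.
\]
Then there are a datum $u_0\in C_0^\infty(\Omega)$, a force with $\|f\|_{L^1(0,T;L^2)}<\delta$, and a Leray--Hopf solution $u$ which violates~\eqref{EE}, such that $\partial_3u\in L^p(0,T;L^q)$ in case {\rm(a)} and $\nabla u\in L^p(0,T;L^q)$ in case {\rm(b)}. More precisely, for some $T_*\in(0,T)$,
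\[
\lim_{t\uparrow T_*}\|u(t)\|_2^2=\frac{8\pi}3\qquad\text{and}\qquad u(t)=0\quad\text{for }t\ge T_*.
\]
\end{theorem}

Hence, for finite $q$ and forces in $L^1(0,T;L^2)$, the classes of Theorems~\ref{thm:one} and~\ref{thm:vw} guarantee the energy equality as follows:
\begin{align*}
\partial_3u\in L^p(0,T;L^q),\ \ 1\le p\le5:&\qquad\text{if and only if}\quad\frac1p+\frac4{3q}\le1;\\
\nabla u\in L^p(0,T;L^q),\ \ 1\le p\le3:&\qquad\text{if and only if}\quad\frac1p+\frac6{5q}\le1.
\end{align*}

\begin{remark}
Three points are not settled here. We do not prove that the exponent $q/(2q-3)$, which governs the remaining values of $p$, is optimal; see Proposition~\ref{prop:first} for a partial result. The examples use a force, so they do not decide optimality for $f=0$. Finally, the proof of Theorem~\ref{thm:one} uses the formula for the pressure in $\R^3$, and does not apply in the presence of a boundary.
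\end{remark}

\section{Functional setting and comparison with earlier work}
We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\Omega)$. The closures of the solenoidal fields of $C_0^\infty(\Omega)$ in $L^r$, $L^2$, and $H^1$ are denoted by $L^r_\sigma$, $H$, and $V$. We abbreviate $L^p(0,T;X)$ by $L^p(X)$. Constants hidden in $\lesssim$ never depend on the regularization parameters.

\subsection{On the classes of solutions}
\begin{definition}
A weak solution is a field $u\in L^\infty(H)\cap L^2(V)$ such that
\begin{equation}\label{weak}
\int_0^T\big[(u,\partial_t\phi+\Delta\phi+(u\cdot\nabla)\,\phi)+(f,\phi)\big]\dd t=-(u_0,\phi(0))
\end{equation}
for all solenoidal $\phi\in C_0^\infty([0,T)\times\Omega)$. We always take its weakly continuous representative. It is a Leray--Hopf solution if~\eqref{EE} holds with ``$\le$'' in place of ``$=$''.
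\end{definition}

\begin{definition}
For bounded $\Omega$, a very-weak solution is a field $u\in L^2(H)$ which satisfies~\eqref{weak} for all solenoidal $\phi\in C^\infty([0,T]\times\overline\Omega)$ vanishing on $\partial\Omega$ and at $t=T$.
\end{definition}

In both definitions $u_0\in H$. The conclusion of Theorem~\ref{thm:vw} is understood after a modification of $u$ on a null set of times.

\subsection{Comparison with earlier work}
\subsubsection{One directional derivative}
For a weak solution with $\nabla u\in L^p(L^q)$ and $p,q$ as in~\eqref{range}, the function $\|u\|_{2q'}^2\|\nabla u\|_q$ is integrable, see~\eqref{GN} below. Thus in $\R^3$ Theorem~\ref{thm:one}(iii) contains the criteria of~\cite{BC,BY}. Moreover, for $q\le5/3$ and for $q\ge4$, conditions (i) and (ii) ask of $\partial_3u$ no more than~\cite{BC} asks of the whole gradient.

Condition (ii) cannot be reduced to the classical ones by an embedding. Take a nonzero solenoidal test field $\Phi=(\Phi_1,\Phi_2,0)$ and set
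\[
u_\ell(t,x)=\ell^{-2}\,\Phi\big(\ell^{-3}t,\ \ell^{-3/2}x_1,\ \ell^{-3/2}x_2,\ \ell^{-1}x_3\big).
\]
As $\ell\to0$, these fields are bounded in $L^\infty(H)\cap L^2(V)$ and in the class (ii). Their norms in $L^4(L^4)$ and in $L^3(B^{1/3}_{3,\infty})$ grow like $\ell^{-1/4}$ and $\ell^{-1/6}$.

Conditions on $\partial_3u$ are well known as regularity criteria, on the more restrictive line $\frac2p+\frac3q=2$; see~\cite{KZ,CFZ}. For the energy equality, the closest results we know are those of Wang, Wei, and Ye. In~\cite{WWY1} they allow different exponents for different components of the velocity. In~\cite{YWW}, for the system with horizontal viscosity, they use the two derivatives $\partial_1u,\partial_2u\in L^p(L^q)$ together with $u\in L^{2p'}(L^{2q'})$. Renormalization in the sense of DiPerna and Lions~\cite{DL} was applied to single components of the velocity by Demmel and Wiedemann~\cite{DW}, and then in~\cite{WWY2} to obtain criteria on the pressure. Here it is applied to the planar energy. Weights depending on $(t,x_3)$ in the local energy inequality were used by Chae and Wolf~\cite{CW} in the study of regularity.

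\subsubsection{Very-weak solutions and counterexamples}
Theorem~\ref{thm:vw} is~\cite[Theorem~1]{BC}, in the range of~\cite{BY}, without the Leray--Hopf hypothesis. Dropping that hypothesis is a real issue: on the torus, Cheskidov and Luo~\cite{CL2} constructed unforced solutions which are not of Leray--Hopf type and have $\nabla u\in L^1(L^q)$, for any given $q<\infty$. Our proof uses the Yosida approximation, a standard tool~\cite{Soh}. The point is that the flux can be bounded by the \emph{regularized} energy and dissipation.

Solutions with an energy jump were constructed in~\cite{CL1}, with forces in $L^{2-\eps}(H^{-1})$, which are too rough for the Leray--Hopf theory. The forced singular Leray--Hopf solutions of~\cite{GG} satisfy~\eqref{EE}. The idea that a force which is small in $L^1(L^2)$ can steer an ideal fluid between states of equal energy is due to Shnirelman~\cite{Shn}. Theorem~\ref{thm:sharp} rests on an explicit axisymmetric motion of this kind. We describe it by material layers, in the way Zakharov~\cite{Zak} treated the Benney equations.

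\section{On the energy equality with one directional derivative}
In this section $\Omega=\R^3$, $x=(x_h,z)\in\R^2\times\R$, and $Q=(0,T)\times\R$. We denote by $|\cdot|_r$ the norm of $L^r(\R^2)$ and by $\langle\cdot,\cdot\rangle$ the integral of a product over $\R^2$, both in the variable $x_h$. These are functions of $(t,z)\in Q$.

We may replace $f$ by its Leray projection. Then a weak solution satisfies~\eqref{NS} in the sense of distributions with $P=\sum R_iR_j(u_iu_j)$, where the $R_i$ are the Riesz transforms. Assume condition (iii) of Theorem~\ref{thm:one} and put $r=2q'$. Since $\frac1{r'}=\frac1r+\frac1q$, we have
\begin{equation}\label{press}
\|P\|_{q'}\lesssim\|u\|_r^2,\qquad\|\partial_3P\|_{r'}+\|\partial_3(u_3u)\|_{r'}\lesssim\|u\|_r\|\partial_3u\|_q.
\end{equation}
We regularize in the horizontal variables only. Let $J=(1-\eps^2\Delta_h)^{-1}$, which is an approximate identity with a positive kernel, and set
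\[
v=Ju,\qquad w=u-v=-\eps^2\Delta_hv,\qquad e=|J^{1/2}u|_2^2=|v|_2^2+\eps^2|\nabla_hv|_2^2 .
\]

\begin{lemma}\label{lem:slice}
We have $e\in C([0,T];L^1(\R))$ and
\begin{equation}\label{slice}
\tfrac12(\partial_te-\partial_z^2e)=\Pi_\eps+g_\eps\quad\text{in }\mathcal D'(Q),\qquad\Pi_\eps:=\langle(u_h\cdot\nabla_h)\,v,w\rangle .
\end{equation}
As $\eps\to0$, $g_\eps$ converges in $L^1(Q)$ to a function $g$ with $\int_\R g\dd z=(f,u)-\|\nabla u\|^2$ for a.e.~$t$.
\end{lemma}

\begin{proof}
By the embedding $L^{4/3}(\R^2)\subset H^{-1}(\R^2)$ and the Gagliardo--Nirenberg inequality,
\[
|J^{1/2}(u\otimes u)|_2^2\le C_\eps|u|_{8/3}^4\le C_\eps|u|_2^3\,|\nabla u|_2 .
\]
Since
\begin{equation}\label{sup}
\sup_z|u|_2^2\le2\|u\|\,\|\partial_3u\|,
\end{equation}
it follows that $J^{1/2}(u\otimes u)$, and hence $J^{1/2}P$, belong to $L^2(L^2)$. Therefore $U=J^{1/2}u$ satisfies $U\in L^\infty(L^2)\cap L^2(H^1)$ and $\partial_tU\in L^2(H^{-1})+L^1(L^2)$. So $U\in C([0,T];L^2)$, and its equation can be tested with $\phi(z)U$ for $\phi\in C_0^\infty(\R)$. We move $J^{1/2}$ to the test function and use
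\[
\langle(u_h\cdot\nabla_h)\,v,v\rangle=\tfrac12\langle\partial_3u_3,|v|^2\rangle,\qquad\nabla\cdot(\phi v)=\phi'v_3 .
\]
This gives~\eqref{slice} with
\[
g_\eps=\langle f,v\rangle-\langle\nabla u,\nabla v\rangle+\tfrac12\langle\partial_3u_3,|v|^2\rangle-\langle\partial_3(u_3u),v\rangle-\langle\partial_3P,v_3\rangle-\langle P,\partial_3v_3\rangle .
\]
By~\eqref{press}, the $L^1(\R)$-norm of each of the last four terms is at most $C\|u\|_r^2\|\partial_3u\|_q$. For a.e.~$t$ we have $v\to u$ in $H^1\cap L^r$ and $\partial_3v\to\partial_3u$ in $L^q$. Dominated convergence in time gives $g_\eps\to g$ in $L^1(Q)$, where
\[
g=\langle f,u\rangle-|\nabla u|_2^2-\partial_z\big\langle\tfrac12|u|^2+P,\,u_3\big\rangle .
\]
For a.e.~$t$ the last bracket belongs to $W^{1,1}(\R)$, so its derivative has zero integral.
\end{proof}

\begin{lemma}\label{lem:flux}
We have $\Pi_\eps\in L^1(Q)$ and $|\Pi_\eps|\le\sqrt e\,\rho_\eps$, where $\rho_\eps\to0$ in $L^1(Q)$.
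\end{lemma}

\begin{proof}
Let $a=|\nabla_hu|_2$ and $b=|w|_2/\eps$. By Plancherel's theorem,
\[
b\le a,\qquad|\nabla_hw|_2\le a,\qquad|\nabla_hv|_2\le\min\{a,\sqrt e/\eps\},\qquad|\nabla_h^2v|_2=b/\eps .
\]
The inequality $|\phi|_4^2\lesssim|\phi|_2|\nabla_h\phi|_2$ then yields
\[
|\Pi_\eps|\le|v|_4|\nabla_hv|_4|w|_2+|w|_4^2|\nabla_hv|_2\lesssim\sqrt e\,a^{1/2}b^{3/2}+\sqrt e\,ab\lesssim\sqrt e\,ab .
\]
Now $a\in L^2(Q)$. Also $b\to0$ in $L^2(Q)$, because the multiplier $\eps|\xi_h|/(1+\eps^2|\xi_h|^2)$ is bounded and tends to zero pointwise. So we can take $\rho_\eps=Cab$. Finally $|\Pi_\eps|\lesssim\eps^{-1}|u|_2^2\,a$, which is integrable by~\eqref{sup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We begin with (iii). For $k>0$ let $\beta(s)=ks/(k+s)$, so that for $s\ge0$
\[
0\le\beta'(s)\le1,\qquad\sqrt s\,\beta'(s)\le\sqrt k,\qquad s|\beta''(s)|\le2\min\{1,s/k\}.
\]
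Denote by a superscript $\sigma$ the mollification in $z$ with a non-negative kernel. From $|\partial_ze|\le2\sqrt e\,|\partial_3u|_2$ and the Cauchy--Schwarz inequality we get
\[
(\partial_ze^\sigma)^2\le4e^\sigma\,(|\partial_3u|_2^2)^\sigma .
\]
The function $e^\sigma$ is smooth in $z$ and absolutely continuous in $t$. We multiply the mollified equation~\eqref{slice} by $\beta'(e^\sigma)$, integrate by parts, and estimate the term $\frac12\beta''(e^\sigma)(\partial_ze^\sigma)^2$ by the last inequality. Letting $\sigma\to0$, we obtain for every $t\in[0,T]$
\[
\left|\frac12\int_\R\big[\beta(e(t))-\beta(e(0))\big]\dd z-\int_0^t\!\!\int_\R\beta'(e)(\Pi_\eps+g_\eps)\dd z\dd s\right|\le4\int_Q\min\Big\{1,\frac ek\Big\}|\partial_3u|_2^2 .
\]
Now let $\eps\to0$ with $k$ fixed. Then $e\to e_0:=|u|_2^2$ in $L^1(\R)$ at every time. By Lemma~\ref{lem:flux}, $|\beta'(e)\Pi_\eps|\le\sqrt k\,\rho_\eps\to0$ in $L^1(Q)$. Hence
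\[
\left|\frac12\int_\R\big[\beta(e_0(t))-\beta(e_0(0))\big]\dd z-\int_0^t\!\!\int_\R\beta'(e_0)\,g\dd z\dd s\right|\le4\int_Q\min\Big\{1,\frac{e_0}k\Big\}|\partial_3u|_2^2 .
\]
As $k\to\infty$ we have $\beta(e_0)\uparrow e_0$ and $\beta'(e_0)\to1$, and the right-hand side tends to zero by dominated convergence. By Lemma~\ref{lem:slice}, the limit is~\eqref{EE}.

It remains to show that (i) and (ii) imply (iii). Let $p$ be the time exponent in (i) or (ii). The anisotropic Sobolev inequality of Troisi~\cite{Tro},
\[
\|u\|_{3q}^3\lesssim\|\partial_1u\|\,\|\partial_2u\|\,\|\partial_3u\|_q,
\]
gives $u\in L^m(L^{3q})$ with $\frac3m=1+\frac1p$. In case (ii) we have
\[
\|u\|_{2q'}\le\|u\|^{1-\theta}\|u\|_{3q}^\theta,\qquad\theta=\frac3{3q-2},\qquad\frac{2\theta}m+\frac1p=1 .
\]
In case (i) we have
\[
\|u\|_{2q'}\le\|u\|_6^{1-\theta}\|u\|_{3q}^\theta,\qquad\theta=\frac{2q-3}{2-q},\qquad(1-\theta)+\frac{2\theta}m+\frac1p=1 .
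\]
Since $u\in L^\infty(L^2)\cap L^2(L^6)$, H\"older's inequality in time gives (iii) in both cases.
\end{proof}

\section{On the energy equality for very-weak solutions}\label{sec:vw}
In this section $\Omega$ is bounded and $A$ is the Stokes operator. We use the following classical facts, valid for $1<r<\infty$; see~\cite{Cat,Gig1,Gig2}. The operator $A$ is invertible on $L^r_\sigma$, and $e^{-\tau A}$ is a bounded analytic semigroup there. The domain of $A^{1/2}$ is $W_0^{1,r}\cap L^r_\sigma$, and
\begin{equation}\label{stokes}
\|A^{1/2}\phi\|_r\simeq\|\nabla\phi\|_r,\qquad\|\phi\|_{W^{j+2,r}}\lesssim\|A\phi\|_{W^{j,r}}\quad(j=0,1).
\end{equation}
By the Gagliardo--Nirenberg inequality these facts imply, for $r\le s\le\infty$ and $j=0,1$,
\begin{equation}\label{smooth}
\|\nabla^je^{-\tau A}\phi\|_s\lesssim\tau^{-\frac j2-\frac32(\frac1r-\frac1s)}\|\phi\|_r .
\end{equation}

Let $u$ be as in Theorem~\ref{thm:vw}, and put $G(t)=\|\nabla u(t)\|_q$ and, for $q<3$, $q^*=3q/(3-q)$. Let $\{\phi_j\}$ be an orthonormal basis of $H$ with $A\phi_j=\lambda_j\phi_j$. The $\phi_j$ are smooth up to the boundary. Hence by~\eqref{weak} the coefficients $c_j=(u,\phi_j)$ have absolutely continuous representatives, which satisfy
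\begin{equation}\label{modes}
c_j'+\lambda_jc_j=((u\cdot\nabla)\,\phi_j,u)+(f,\phi_j),\qquad c_j(0)=(u_0,\phi_j).
\end{equation}
We first gain the small amount of regularity which is needed to start the energy estimates.

\begin{lemma}\label{lem:start}
We have $u\in L^p(W_0^{1,q})$. Moreover, $u\in L^3(L^3)$ or $u\in L^2(L^4)$.
\end{lemma}

\begin{proof}
Since $u(t)\in H$ has zero mean, $u\in L^p(W^{1,q})$, and $u\cdot n=0$ on $\partial\Omega$. Let $d$ be the distance to $\partial\Omega$, let $\chi\in C_0^\infty(\R)$ equal $1$ near $0$, and let $\Theta$ be a smooth field vanishing near $t=0$ and $t=T$. In~\eqref{weak} take $\phi=\nabla\times(d^2\chi(d/\delta)\Theta)$ and integrate $(u,\Delta\phi)$ by parts once. The fields $\phi$, $\partial_t\phi$, $\nabla\phi$ are bounded uniformly in $\delta$ and supported in $\{d\lesssim\delta\}$, while $\partial_n\phi=2n\times\Theta$ on $\partial\Omega$. Letting $\delta\to0$ we find $\int_0^T\!\int_{\partial\Omega}u\cdot(n\times\Theta)=0$. So the whole trace of $u$ vanishes.

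By the Sobolev embedding, $u\in L^3(L^3)$ if $q<9/5$, and $u\in L^2(L^4)$ if $9/5\le q\le12/5$. Let then $q>12/5$, so that $1<p<2$ and $p/q=5(p-1)/6$. We claim that for $1\le r<2$
\begin{equation}\label{boot}
u\in L^2(L^{2r})\quad\Longrightarrow\quad u\in L^2(L^{2r_1}),\qquad\frac1{r_1}=\frac{2-p}r+\frac{p-1}3 .
\end{equation}
Since $\frac1{r_1}-\frac13=(2-p)(\frac1r-\frac13)$, finitely many steps lead from $r=1$ to an exponent $r\ge2$.

To prove~\eqref{boot}, choose $a\in(r,2)$ so close to $r$ that the number $\rho$ given by $\frac2\rho=\frac{2-p}a+\frac pq$ satisfies $\rho\le2r_1$. Let $\phi\in L^{a'}_\sigma$, $0<\tau\le1$, and $\Phi(s)=e^{-(\tau+t-s)A}\phi$. The eigenfunction expansion of $\Phi$ converges in $C^1(\overline\Omega)$, uniformly in $s\le t$, so~\eqref{modes} gives for a.e.~$t$
\[
(e^{-\tau A}u(t),\phi)=(u_0,\Phi(0))+\int_0^t\big[((u\cdot\nabla)\,\Phi,u)+(f,\Phi)\big]\dd s .
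\]
We bound $\|\nabla\Phi\|_{r'}$ by~\eqref{smooth}. Duality and analyticity then give the first of the estimates
\[
\|\tau Ae^{-\tau A}u(t)\|_a\lesssim\tau^{-\frac12-\frac32(\frac1r-\frac1a)},\qquad\|\tau Ae^{-\tau A}u(t)\|_q\lesssim\tau^{\frac12}G(t),
\]
with a constant depending on the data and on $\|u\|_{L^2(L^{2r})}$. The second one follows from~\eqref{stokes}. We interpolate with weights $1-\frac p2$ and $\frac p2$ to reach $L^\rho$, and pass from $L^\rho$ to $L^{2r_1}$ by~\eqref{smooth}. The result is $\|\tau Ae^{-\tau A}u\|_{2r_1}\lesssim\tau^\gamma G^{p/2}$, where
\[
4\gamma=2(p-1)-3\Big(\frac{2-p}r+\frac pq-\frac1{r_1}\Big)=\frac{p-1}2>0 .
\]
From $u=e^{-A}u+\int_0^1Ae^{-\tau A}u\dd\tau$ we conclude that $\|u\|_{2r_1}\lesssim\|u\|+G^{p/2}\in L^2(0,T)$.
\end{proof}

For $0<\eps\le1$ we now set $v=(1+\eps^2A)^{-1}u$, $w=u-v=\eps^2Av$, and
\[
E=\sum_j\frac{c_j^2}{1+\eps^2\lambda_j}=\|v\|^2+\eps^2\|\nabla v\|^2,\qquad D=\sum_j\frac{\lambda_jc_j^2}{1+\eps^2\lambda_j}=\|\nabla v\|^2+\eps^{-2}\|w\|^2 .
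\]
The first series defines $E(t)$ for every $t$.

\begin{lemma}\label{lem:id}
The function $E$ is bounded, $\Pi:=((u\cdot\nabla)\,v,u)$ is integrable in time, and
\begin{equation}\label{reg}
\frac12E(t)+\int_0^tD\dd s=\frac12E(0)+\int_0^t\big[\Pi+(f,v)\big]\dd s\qquad\forall\,t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
Multiply~\eqref{modes} by $c_j/(1+\eps^2\lambda_j)$ and sum over $j\le N$. This gives~\eqref{reg} for the partial sums $E_N,D_N,v_N$, with $\Pi_N=((u\cdot\nabla)\,v_N,u)$. We have both
\[
|\Pi_N|\lesssim\|u\|_3^2\|Av_N\|\lesssim\eps^{-2}\|u\|_3^3\qquad\text{and}\qquad|\Pi_N|\le\eps^{-1}\|u\|_4^2E_N^{1/2}.
\]
In either case of Lemma~\ref{lem:start}, it follows that $\sup_tE_N$ is bounded in $N$ and that the $\Pi_N$ have a common integrable majorant. Since $v_N\to v$ in $H^2(\Omega)$ for a.e.~$t$, we can let $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem:key}
For a.e.~$t$, and uniformly in $\eps$,
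\[
|\Pi|\lesssim\begin{cases}D^{\theta}\,G^{p(1-\theta)},\quad\theta=\frac{9-5q}{6-3q}\in(0,1),&\text{if }\frac32<q<\frac95,\\[1mm]
E^{\frac{3-p}2}\,G^p,&\text{if }\frac95\le q<\infty.\end{cases}
\]
\end{lemma}

\begin{proof}
From~\eqref{stokes} and the resolvent bounds,
\begin{equation}\label{yos}
\|v\|_{W^{1,q}}+\|\nabla w\|_q+\eps^{-1}\|w\|_q+\eps^2\|v\|_{W^{3,q}}\lesssim G .
\end{equation}
By interpolation this implies
\begin{equation}\label{yos2}
\|\nabla v\|_\infty\lesssim\eps^{-\frac3q}G,\qquad\|w\|_\rho\lesssim\eps^{1-\frac3q+\frac3\rho}G\quad(q<3,\ q\le\rho\le q^*).
\end{equation}
Since $((u\cdot\nabla)\,v,v)=0$, we can write
\[
\Pi=-((v\cdot\nabla)\,w,v)+((w\cdot\nabla)\,v,w)=:\Pi_1+\Pi_2 .
\]
For fields vanishing on $\partial\Omega$, the Sobolev and Gagliardo--Nirenberg inequalities give
\begin{equation}\label{GN}
\|\phi\|_{2q'}^2\lesssim\|\nabla\phi\|^{2\theta}\|\nabla\phi\|_q^{2-2\theta}\quad(q<\tfrac95),\qquad\|\phi\|_{2q'}^2\lesssim\|\phi\|^{3-p}\|\nabla\phi\|_q^{p-1}\quad(q\ge\tfrac95).
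\end{equation}
In the first case $3-2\theta=p(1-\theta)$. As $|\Pi_1|\lesssim\|v\|_{2q'}^2G$, this term obeys the stated bounds. For $\Pi_2$ we distinguish three ranges.

\smallskip\noindent\emph{The case $\frac32<q<\frac95$.} By~\eqref{yos2} with $\rho=2$,
\[
|\Pi_2|\le\|\nabla v\|_\infty\|w\|^2\lesssim\eps^{-\frac3q}G\,(\eps^2D)^\theta\big(\eps^{\frac52-\frac3q}G\big)^{2-2\theta}=D^\theta G^{3-2\theta}.
\]

\smallskip\noindent\emph{The case $\frac95\le q\le\frac{12}5$, that is $2\le p\le3$.} Define $m$ by $\frac1m=\frac{3-p}2+\frac{p-2}q$. Then $2m'$ lies between $4$ and $2q'$, and both these numbers belong to $[q,q^*]$. Moreover $2-\frac6q+\frac3{m'}=3-p$. Hence
\[
|\Pi_2|\le\|\nabla v\|_m\|w\|_{2m'}^2\lesssim(\eps^{-1}E^{\frac12})^{3-p}G^{p-2}\,\eps^{3-p}G^2=E^{\frac{3-p}2}G^p .
\]

\smallskip\noindent\emph{The case $q>\frac{12}5$, that is $1<p<2$.} We use complex interpolation of the Bessel potential spaces $H^{s,r}(\Omega)$. By~\eqref{yos}, $\|v\|_{H^{2+1/p,q}}\lesssim\eps^{-1-1/p}G$. Also $\|v\|_{H^{1,2}}\lesssim\eps^{-1}E^{1/2}$. With weights $\frac p2$ and $1-\frac p2$ we get
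\[
\|v\|_{H^{s,r}}\lesssim\eps^{-\frac32}E^{\frac{2-p}4}G^{\frac p2},\qquad s=\frac{p+3}2,\quad\frac1r=\frac{2p+1}{12}.
\]
Here $r<4$ and $s-\frac3r=2-\frac34$, so $H^{s,r}\subset W^{2,4}$. Therefore $\|w\|_4^2=\eps^4\|Av\|_4^2\lesssim\eps E^{\frac{2-p}2}G^p$, and
\[
|\Pi_2|\le\|\nabla v\|\,\|w\|_4^2\lesssim E^{\frac{3-p}2}G^p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vw}]
By Lemma~\ref{lem:key} and Young's inequality,
\[
|\Pi|+|(f,v)|\le\tfrac12D+C(G^p+\|f\|)(1+E).
\]
Since $E(0)\le\|u_0\|^2$, identity~\eqref{reg} and Gronwall's lemma bound $\sup_tE+\int_0^TD$ uniformly in $\eps$. By monotone convergence, $u(t)=\sum c_j(t)\phi_j$ is bounded in $H$ on $[0,T]$, hence weakly continuous, and $u\in L^2(V)$.

We can now apply~\eqref{GN} to $u$ itself, and we find that $\|u\|_{2q'}^2G\in L^1(0,T)$. Up to a constant this function dominates $\Pi$, and $\nabla v\to\nabla u$ in $L^q$ for a.e.~$t$. Thus $\Pi\to((u\cdot\nabla)\,u,u)$ in $L^1(0,T)$. The limit vanishes for a.e.~$t$, because $u\in L^{2q'}_\sigma$ and $\nabla|u|^2\in L^{(2q')'}$. Letting $\eps\to0$ in~\eqref{reg} we obtain~\eqref{EE}.
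\end{proof}

\section{On the optimality of the exponents}
The examples are built from the following mechanism. A thin cylindrical shell of swirling fluid lowers the pressure in its interior, and so acts as a spring on a slender axial flow. Such a spring can absorb almost all the energy of the axial flow and later return it. The shell has very little mass, so a small force can shorten it while it holds the energy. Each repetition of this cycle moves the energy into a smaller volume.

In this section $v,w,D$ have a new meaning. We fix $\alpha\in(1,\frac32)$, we put $k=2\cdot4^\alpha$, and we fix an even $\chi\in C_0^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. The parameter $\eps>0$ is small.

\subsection{Slender axisymmetric flows}
Let $\mathcal H=\{(y,z):y>0,\ z\in\R\}$; the variable $y$ will be proportional to the square of the distance from the axis. A \emph{state} is a pair $(\psi,\Gamma)$ of functions in $C_0^\infty(\mathcal H)$. A \emph{path} is a family of states on a compact time interval, which is continuous in time and smooth on each of finitely many closed subintervals covering it. We set
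\[
w=\psi_y,\qquad v=-\psi_z,\qquad D=\partial_t+v\partial_y+w\partial_z,\qquad\mathcal P=-\int_y^\infty\frac{\Gamma^2}{4y'^2}\dd y',
\]
and we define the \emph{cost} of a path as
\[
\int\big\|(Dw+\mathcal P_z,\,D\Gamma)\big\|_*\dd t,\qquad\|(g_1,g_2)\|_*^2=\int_{\mathcal H}\Big(g_1^2+\frac{g_2^2}{2y}\Big)\dd y\dd z .
\]
For functions on $\mathcal H$, $\|\cdot\|$ is the norm of $L^2(\mathcal H)$.

A family of paths or states depending on $\eps$ is \emph{tame} if, for some $N$ independent of $\eps$, the supports lie in $[\eps^N,\eps^{-N}]\times[-\eps^{-N},\eps^{-N}]$, while the duration and the derivatives of $\psi,\Gamma$ of order at most four are bounded by $\eps^{-N}$. We write $X\leads X'$ if a tame path of cost $O(\eps)$ goes from $X$ to $X'$. This relation is transitive and obeys three rules.
\begin{itemize}
\item[(R1)] If $X,X'$ are tame and $\|(w-w',\Gamma-\Gamma')\|_*\lesssim\eps$, then $X\leads X'$. Indeed, interpolate linearly over a time $\eps^M$. The time derivatives contribute $O(\eps)$ to the cost, and so do the other terms if $M$ is large.
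\item[(R2)] If $(\psi,\Gamma)\leads(\psi',\Gamma')$, then $(-\psi',\Gamma')\leads(-\psi,\Gamma)$, by time reversal.
\item[(R3)] Let $(\mathcal KX)(y,z)=\sqrt k\,X(y,kz)$. If $X\leads X'$, then $\mathcal KX\leads\mathcal KX'$, because the paths $X(t)$ and $\mathcal KX(k^{3/2}t)$ have the same cost.
\end{itemize}

To describe the shell, fix $b\in C_0^\infty(1,2)$ with $\int b^2=1$, and let
\[
\Gamma_h(y,z)=h^{-\frac12}\,b\Big(\frac{1-y}h\Big)\gamma(z),\qquad\gamma(z)=\sqrt{2(1-z^2)_+}\,\Big[1-\chi\Big(\frac{1-z^2}{\eps^2}\Big)\Big].
\]
The function $\gamma$ is smooth and supported in $|z|\le1-\eps^2/2$, and $|\gamma'|\lesssim\eps^{-1}$. The derivative $(\gamma^2)'$ is uniformly bounded, and it equals $-4z$ on $(-1,1)$ outside a set of measure $O(\eps^2)$. Also $\|(0,\Gamma_h)\|_*\lesssim1$ for small $h$. To describe the axial flow, for $L\ne0$ let
\[
R_L=\{0<y<1/|L|,\ |z|<|L|\},\qquad Z_L=\frac zL\,\mathbf 1_{R_L},\qquad\text{so that }\|Z_L\|^2=\frac23 .
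\]

The first lemma shortens the shell.

\begin{lemma}\label{lem:G}
If $h=\eps^4$, then $(0,\Gamma_h)\leads\mathcal K(0,\Gamma_{kh})$.
\end{lemma}

\begin{proof}
Put $c=\eps^{-1}\log k$ and, for $0\le t\le\eps$,
\[
\psi=c\,(1-y)\,z\,\chi(z)\,\chi\Big(\frac{1-y}{2kh}\Big),\qquad\Gamma=h^{-\frac12}\,b\Big(\frac{1-y}{e^{ct}h}\Big)\gamma(e^{ct}z).
\]
On the support of $\Gamma$ we have $w=-cz$ and $v=-c(1-y)$, so $D\Gamma=0$. The support of $\psi$ has measure $O(h)$, and
\[
|w|+|w_z|\lesssim c,\qquad|v|\lesssim ch,\qquad|w_y|\lesssim c/h .
\]
Hence $\|w\|\lesssim c\sqrt h\lesssim\eps$ and $\|Dw\|\lesssim c^2\sqrt h\lesssim1$. The function $\mathcal P_z$ is bounded and vanishes outside $R_1$. So the cost is $O(\eps)$, and (R1) allows us to switch $\psi$ on and off at the two ends.
\end{proof}

The second lemma releases the spring.

\begin{lemma}\label{lem:S}
Let $\eps^4\le h\le k\eps^4$ and $\eps^4\le|L_*|\le\eps^2$. Then $(0,\Gamma_h)\leads(\psi_*,0)$ for some $\psi_*$ with $\|\partial_y\psi_*+\sqrt2\,Z_{L_*}\|\lesssim\eps$. All constants are uniform in $h$ and $L_*$.
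\end{lemma}

\begin{proof}
Let $L(t)=1-t^2/2$ for $0\le t\le t_*$, where $L(t_*)=L_*$, and let $\eta=\eps^{11}$.

\smallskip\noindent\emph{Step 1: the layers.} Fix an even $\varphi\in C_0^\infty(-1,1)$ with $\varphi\ge0$ and $\int\varphi=1$, and an odd $\beta\in C_0^\infty(-2,2)$ with $\beta(s)=s$ for $|s|\le3/2$. Let $\omega(s)=\chi(2(|s|-1)_+/\eta)$; this function is smooth, equals $1$ on $[-1,1]$, and vanishes for $|s|\ge1+\eta$. For $s\ge-2$ define
\[
m=\frac{\omega(s)}\eta\,\varphi\Big(\frac{z-sL}\eta\Big),\qquad Y=\int_{-2}^s(\eta+m)\dd s',\qquad F=\dot L\int_{-2}^s\beta\,(\eta+m)\dd s' .
\]
Since $Y_s\ge\eta$, the equation $y=Y(t,s,z)$ defines a smooth function $s=S(t,y,z)$ for $y\ge0$. We set
\[
\psi(t,y,z)=F(t,S(t,y,z),z)\,\chi(z/2)\,\chi(\eta^5y).
\]
This function vanishes at $t=0$, and also for $y\le c\eta$ with a fixed $c>0$. Implicit differentiation shows that it is tame. We examine it in three regions.

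Where $|z|\le2$ and $y\le\eta^{-5}$, both cutoffs equal $1$. Differentiating $\psi(t,Y,z)=F$ gives $w=\dot L\beta(S)$ and $v=wY_z-F_z$. Moreover $m_t+\dot L\beta m_z=0$, so $Y_t+F_z=0$. Hence $v=Y_t+wY_z$, which means that
\begin{equation}\label{label}
DS=0,\qquad\text{and so}\qquad Dw=\ddot L\beta(S)=-\beta(S).
\end{equation}

Where $|z|\ge2$ we have $m=0$. There $\psi=\eta\dot L\,\chi(z/2)\int_{-2}^{y/\eta-2}\beta$, which vanishes for $y\ge4\eta$ because $\beta$ is odd. So $w$ and $Dw$ are bounded and supported in a set of measure $O(\eta)$.

Where $y\ge\eta^{-5}$ we have $S>2$, since $Y(t,2,z)\lesssim\eta^{-1}$. There $\psi=F(t,2,z)\chi(\eta^5y)$, with $|F|\lesssim\eta^{-1}$ and $|F_t|+|F_z|\lesssim\eta^{-2}$. So $|w|+|Dw|\lesssim\eta^3$, on a set of measure $O(\eta^{-5})$.

Put $B=\beta(S)\mathbf 1_{\{|z|\le2\}}$. We have proved the first of the estimates
\begin{equation}\label{B1}
\|w-\dot LB\|+\|Dw+B\|\lesssim\sqrt\eta,\qquad\|B\|\lesssim1,
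\end{equation}
and the second follows from the change of variables $\mathrm dy=(\eta+m)\dd s$.

\smallskip\noindent\emph{Step 2: the shape of the moving fluid.} We claim that
\begin{equation}\label{B2}
\|B-Z_L\|^2\lesssim\eta/|L|\le\eps^7\qquad\text{whenever }|L|\ge\eps^4 .
\end{equation}
The integral $\int m\dd s$ is at most $1/|L|$. It equals $1/|L|$ for $|z|\le|L|-\eta$, and it vanishes for $|z|\ge|L|+2\eta$. Thus the set $\{y<Y(t,2,z),\ |z|\le2\}$, outside which $B=0$, differs from $R_L$ by a set of measure $O(\eta/|L|)$. The part of it where $m(t,S,z)=0$ has measure at most $16\eta$. On the remaining part, $|B-z/L|=|S-z/L|\le\eta/|L|$. Since $B$ and $Z_L$ are bounded, \eqref{B2} follows.

As $\dot L(t_*)=-\sqrt2+O(\eps^2)$, the function $\psi_*=\psi(t_*)$ satisfies the required estimate.

\smallskip\noindent\emph{Step 3: the swirl.} Let $\zeta(t)=1-\chi(L/\eps^2)$, and define
\[
\Gamma=\zeta\,\Gamma_h(Ly,z/L)\quad\text{if }L>\eps^2,\qquad\Gamma=0\quad\text{otherwise}.
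\]
Then $(\psi,\Gamma)$ is a tame path from $(0,\Gamma_h)$ to $(\psi_*,0)$. The support of $\Gamma$ lies in the first region of Step~1, and on it $|z|<L-\eta$ and $1-2h\le Ly\le1-h$. For such $z$, the definition of $Y$ reads
\begin{equation}\label{Ly}
Ly=\eta L(S+2)+\int_{-\infty}^{(SL-z)/\eta}\varphi .
\end{equation}
Since $Ly<1$ we have $S<2$, and then the last integral lies strictly between $0$ and $1$. Consequently $|SL-z|<\eta$, $|S|<1$, and $w=\dot LS$. By~\eqref{label}, $D(SL-z)=0$. Using~\eqref{Ly}, we find on the support of $\Gamma$
\[
D(Ly)=\eta\dot L(S+2)=O(\eta),\qquad D(z/L)=\dot L\,\frac{SL-z}{L^2}=O(\eta\eps^{-4}).
\]
Since $|\nabla\Gamma_h|\lesssim\eps^{-6}$, it follows that $D\Gamma=\dot\zeta\,\Gamma_h(Ly,z/L)+O(\eps)$, where the error is supported in $R_L\cap\{y\ge1/2\}$. Moreover $\|(0,\Gamma_h(Ly,z/L))\|_*\lesssim\sqrt L$, and $L\le2\eps^2$ when $\dot\zeta\ne0$. Hence $\int\|(0,D\Gamma)\|_*\dd t\lesssim\eps$.

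\smallskip\noindent\emph{Step 4: the pressure.} For $L>\eps^2$, the substitution $Ly'=1-h\xi$ gives
\[
\mathcal P_z=-\frac{\zeta^2}4\,(\gamma^2)'\Big(\frac zL\Big)\int_{-\infty}^{(1-Ly)/h}\frac{b(\xi)^2}{(1-h\xi)^2}\dd\xi .
\]
This function is bounded and vanishes outside $R_L$, a set of measure $2$. When $L\ge2\eps^2$, it equals $z/L+O(h)$ on $R_L$ outside a set of measure $O(\eps^2)$. By~\eqref{B1} and~\eqref{B2}, $\|Dw+\mathcal P_z\|\lesssim\eps$ at these times. The remaining times form an interval of length $O(\eps^2)$, on which $\|Dw+\mathcal P_z\|\lesssim1$. The total cost is therefore $O(\eps)$.
\end{proof}

\subsection{The cascade}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We may assume that $0\in\Omega$. Let $n\ge n_0$ with $n_0$ large, and put $\eps_n=n^{-2}$ and $L_n=\eps_n^3$. Let $(\psi_n,0)$ be the final state given by Lemma~\ref{lem:S} for $\eps=\eps_n$, $h=\eps_n^4$, and $L_*=L_n$.

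\smallskip\noindent\emph{Step 1: one cycle.} With $\eps=\eps_n$ and $h=\eps_n^4$ we claim that
\begin{equation}\label{cycle}
(\psi_n,0)\leads(0,\Gamma_h)\leads\mathcal K(0,\Gamma_{kh})\leads\big(\sqrt k\,4^{-\alpha}\psi_{n+1}(4^\alpha y,2z),\,0\big).
\end{equation}
The first arrow follows from Lemma~\ref{lem:S} with $L_*=-L_n$, from (R2), and from (R1), since $Z_{-L}=-Z_L$. The second is Lemma~\ref{lem:G}. For the third, apply Lemma~\ref{lem:S} with thickness $kh$ and $L_*=4^\alpha L_{n+1}$, and then (R3) and (R1), noting that $Z_{4^\alpha L}(y,kz)=Z_L(4^\alpha y,2z)$.

\smallskip\noindent\emph{Step 2: the velocity and the force.} Define the scales
\[
\ell_n=2^{-n},\qquad a_n=2^{-\alpha n},\qquad U_n=k^{n/2},\qquad\kappa_n=\frac{a_n}{\ell_n},\qquad\tau_n=\frac{\ell_n}{U_n}=2^{-(\alpha+\frac32)n}.
\]
Then $U_n^2a_n^2\ell_n=1$. Because $1<\alpha<\frac32$, both $\kappa_n$ and $\tau_n/a_n^2$ decay geometrically.

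We place the paths~\eqref{cycle} on consecutive intervals $I_n=[t_n,t_{n+1}]$, with $t_{n_0}=0$. On $I_n$, in cylindrical coordinates $(r,\vartheta,x_3)$, we evaluate the $n$-th path at time $(t-t_n)/\tau_n$ and at $y=r^2/(2a_n^2)$, $z=x_3/\ell_n$. We set
\[
u=U_n\Big(\kappa_n\frac v{\sqrt{2y}}\,e_r+\frac\Gamma{\sqrt{2y}}\,e_\vartheta+w\,e_3\Big),\qquad P=U_n^2\,\mathcal P .
\]
Near the axis $u$ vanishes and $P$ does not depend on $r$, so both are smooth and compactly supported in space. The field $u$ is solenoidal, with Stokes stream function $U_na_n^2\psi$. By~\eqref{cycle}, it is continuous at the times $t_n$. In the new variables $\partial_t+u\cdot\nabla$ acts on axisymmetric scalars as $\tau_n^{-1}D$, and $\partial_rP=u_\vartheta^2/r$. Therefore
\[
\partial_tu+(u\cdot\nabla)\,u+\nabla P=\frac{U_n}{\tau_n}\Big(\kappa_nD\Big(\frac v{\sqrt{2y}}\Big)e_r+\frac{D\Gamma}{\sqrt{2y}}\,e_\vartheta+(Dw+\mathcal P_z)\,e_3\Big).
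\]
We define $f$ as this expression minus $\Delta u$.

By tameness there is $C$ such that $|I_n|\le n^C\tau_n$ and, on $I_n$,
\[
|\partial_3u|\le n^C\tau_n^{-1},\qquad|\nabla^ju|\le n^CU_na_n^{-j}\quad(j=0,1,2).
\]
The supports lie in $\{|x|\le n^C\ell_n\}$ and have volume at most $n^Ca_n^2\ell_n$. Since the volume element is $2\pi a_n^2\ell_n\dd y\dd z$, the bound on the cost gives
\[
\int_{I_n}\|f\|\dd t\lesssim\eps_n+n^C\Big(\kappa_n+\frac{\tau_n}{a_n^2}\Big),\qquad\int_{I_n}\|\nabla u\|^2\dd t\le n^C\frac{\tau_n}{a_n^2},
\]
with a larger $C$. These bounds are summable. So, for $n_0$ large, all supports lie in $\Omega$, $T_*:=\lim t_n<T$, and $\|f\|_{L^1(L^2)}<\delta$. We put $u=0$ and $f=0$ for $t\ge T_*$.

\smallskip\noindent\emph{Step 3: the loss of energy.} For $t<T_*$ the equality~\eqref{EE} holds. Hence $\|u(t)\|$ is bounded and has a limit as $t\uparrow T_*$, which we compute along the $t_n$:
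\[
\lim_{n\to\infty}\|u(t_n)\|^2=2\pi\lim_{n\to\infty}\|\partial_y\psi_n\|^2=\frac{8\pi}3 .
\]
The supports shrink to a point, so $u(t)\rightharpoonup0$ as $t\uparrow T_*$. It follows that $u$ is a weak solution on $(0,T)$. For $t\ge T_*$ the left-hand side of~\eqref{EE} is smaller than the right-hand side by $4\pi/3$. Thus $u$ is a Leray--Hopf solution which violates~\eqref{EE}.

\smallskip\noindent\emph{Step 4: the choice of $\alpha$.} Let $\sigma(\alpha)=(\alpha+\frac32)(\frac1p-1)+\frac{2\alpha+1}q$. The bounds of Step~2 give
\[
\|\partial_3u\|_{L^p(I_n;L^q)}\le n^C2^{-\sigma(\alpha)n},\qquad\|\nabla u\|_{L^p(I_n;L^q)}\le n^C2^{-(\sigma(\alpha)+1-\alpha)n}.
\]
Now
\[
\sigma\big(\tfrac32\big)=3\Big(\frac1p+\frac4{3q}-1\Big),\qquad\sigma(1)=\frac52\Big(\frac1p+\frac6{5q}-1\Big).
\]
We take $\alpha$ close to $\frac32$ in case (a), and close to $1$ in case (b). The corresponding norms are then summable in $n$.
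\end{proof}

\subsection{On the range $q<9/5$}
For $q<9/5$ there is a gap between Theorem~\ref{thm:vw} and Theorem~\ref{thm:sharp}(b). We close it for solutions with a single singular time, such as those just constructed. For them the exponent $5q/(5q-6)$ remains sufficient, and hence optimal, for every $q>6/5$.

\begin{proposition}\label{prop:first}
Let $\Omega$ be bounded, and let $u$ be a weak solution with $\nabla u\in L^p(L^q)$, where $\frac65<q<\frac95$ and $p=\frac{5q}{5q-6}$. If the identity in~\eqref{EE} holds for all $t<t_0$, where $0<t_0\le T$, then it holds for $t=t_0$.
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{sec:vw}. From~\eqref{stokes}, \eqref{smooth}, the equation, and $u\in L^\infty(H)$, we have for $0<\tau\le1$ and a.e.~$t<t_0$
\[
\|u(t)-e^{-\tau A}u(t)\|\lesssim\tau^{\frac5{4p}}G(t),\qquad\|e^{-\tau A}(u(t)-u(t_0))\|\lesssim(t_0-t)\,\tau^{-\frac54}+\int_t^{t_0}\|f\|\dd s .
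\]
Since $G^p$ is integrable, there are such times $s_j\uparrow t_0$ with $(t_0-s_j)(1+G(s_j))^p\to0$. Define $\tau_j$ by $\tau_j^{5/2}=(t_0-s_j)(1+G(s_j))^{-p}$. Then $\tau_j\to0$, and both right-hand sides tend to zero for $(t,\tau)=(s_j,\tau_j)$. Hence $u(s_j)\to u(t_0)$ strongly in $L^2$, and we can pass to the limit in~\eqref{EE}.
\end{proof}

\end{document}
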